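\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\COV}{\mathtt{COV}}
\newcommand{\MinCOV}{\mathtt{MinCOV}}
\newcommand{\MaxMinCOV}{\mathtt{MaxMinCOV}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{\bf Optimal Regret in Metric Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Lipschitz multi-armed bandit (MAB) problem, the strategies are the points of a known metric space and the expected payoff is an unknown Lipschitz function. Kleinberg, Slivkins and Upfal proved that on a compact space the optimal regret exponent is $\frac{d+1}{d+2}$, where $d$ is the max-min-covering dimension. Their algorithm navigates a transfinite decomposition of the space, and their lower bound uses a random instance with infinitely many scales.

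We give a short proof of this theorem which needs neither construction. The upper bound is attained by a standard finite-armed algorithm on meshes that are fixed in advance. The lower bound follows from a perturbation at a single scale and the Baire category theorem. The same proof also determines exactly which spaces attain the critical exponent.
\end{abstract}

\section{Introduction}

A bandit algorithm repeatedly selects a strategy and sees the payoff of that strategy alone. Its \emph{regret} $R(t)$ is the expected amount it loses in $t$ rounds by not playing optimally. With infinitely many strategies, low regret is possible only if an experiment with one strategy says something about others. The \emph{Lipschitz MAB problem} models this by a metric $L$ on the strategy set $X$: two strategies differ in expected payoff by at most their distance. We are concerned with the best regret that is achievable on a given space $(L,X)$, when the constant in the regret bound may depend on the problem instance $\I$.

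\xhdr{Prior work.}
For the unit interval, Kleinberg~\cite{K04} obtained nearly optimal regret by running a finite-armed algorithm on a uniform mesh. On a space of covering dimension $d$, this method gives the exponent $\frac{d+1}{d+2}$. Kleinberg, Slivkins and Upfal~\cite{KSU08} found that inhomogeneous spaces can be easier than their covering dimension suggests. Their main theorem identifies the correct invariant, the \emph{max-min-covering dimension} (Definition~\ref{def:dim}).

\begin{theorem}[\cite{KSU08}]\label{thm:main}
Let $(L,X)$ be a compact metric space and $d=\MaxMinCOV(X)$. For every $\gamma>\frac{d+1}{d+2}$, some algorithm has regret $R(t)=O_\I(t^\gamma)$ on every instance $\I$. If $d>0$ and $\gamma<\frac{d+1}{d+2}$, then no algorithm has this property.
\end{theorem}

The upper bound in~\cite{KSU08} builds a decreasing sequence of closed sets indexed by ordinals. The algorithm estimates, from phase to phase, the deepest set that contains an optimal strategy, and explores that set by adaptive ``zooming'' under a quota. The lower bound builds an infinite tree of nested balls, adds up bump functions along a random branch, and applies the Borel--Cantelli lemma. The journal version~\cite{KSU19} keeps both constructions, and we know of no simpler proof in the literature.

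\xhdr{Our results and techniques.}
Call a set \emph{$b$-small} if it can be covered by $O(r^{-b})$ sets of diameter $r$. Call a non-empty set \emph{$b$-thick} if none of its non-empty relatively open subsets is $b$-small. The max-min-covering dimension is the threshold value of $b$ at which $b$-thick subsets cease to exist. Thus Theorem~\ref{thm:main} is an immediate consequence of the following sharper statement.

\begin{theorem}\label{thm:exact}
Let $(L,X)$ be a compact metric space, let $b>0$, and let $\gamma=\frac{b+1}{b+2}$. The following are equivalent:
\begin{itemize}
\item[(a)] some algorithm has regret $R(t)=O_\I(t^\gamma)$ on every instance $\I$;
\item[(b)] $X$ has no $b$-thick subset;
\item[(c)] $X$ is a countable union of $b$-small sets.
\end{itemize}
\end{theorem}

Condition (c) is what makes the algorithm simple. There is no need to learn which of the countably many sets contains the optimum, because one mesh can serve them all. We give the $i$-th set a $2^{-i}$ share of the mesh points. This worsens the resolution on that set by a constant factor, which the instance-dependent constant absorbs. For the lower bound, Baire's theorem turns a guarantee with instance-dependent constants into a uniform guarantee near some payoff function. One needle-in-haystack perturbation of that function refutes the uniform guarantee.

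The tools are classical. Meshes with doubling phases come from~\cite{K04}, and the needle-in-haystack calculation comes from Auer et al.~\cite{ACFS02}. Baire's theorem is used as in the uniform boundedness principle~\cite{BS27}. Sharing a budget among countably many classes is familiar from nonuniform learning~\cite{BI94}. The implication (b)$\Rightarrow$(c) is the usual condensation argument for the Cantor--Bendixson theorem, and versions of it are known for packing dimension~\cite{FH96,BP96}. The Cantor--Bendixson theorem itself was applied to bandits by Kleinberg and Slivkins~\cite{KS10}. Our contribution is to show that these tools, put together, prove Theorem~\ref{thm:main} in a few steps.

\xhdr{Discussion.}
As in~\cite{KSU08}, an algorithm is an abstract decision rule which may depend on the metric space. Ours needs only a fixed sequence of finite subsets of $X$. The earlier constructions have two further features which are not part of Theorem~\ref{thm:main} and which we do not reproduce. Zooming gives better bounds on benign instances, and the random tree gives one distribution over instances that is hard for every algorithm.

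\subsection{Preliminaries}

Throughout, $(L,X)$ is a non-empty compact metric space of diameter at most $1$, and $B(x,r)$ is the open ball of radius $r$ around $x$.

\begin{definition}
An \emph{instance} assigns to each $x\in X$ a payoff distribution on $[0,1]$ with mean $\mu(x)$, where $|\mu(x)-\mu(y)|\le L(x,y)$ for all $x,y$. In round $t$, an \emph{algorithm} chooses $x_t\in X$ as a measurable function of its random seed and the earlier payoffs. It then receives a fresh sample from the distribution of $x_t$. With $\mu^*=\max_X\mu$, its \emph{regret} is
$R(t)=\E\sum_{s\le t}(\mu^*-\mu(x_s))$.
\end{definition}

\begin{definition}\label{def:dim}
Let $N(S,r)$ be the least number of sets of diameter at most $r$ that cover $S\subseteq X$. For $b\ge0$, the set $S$ is \emph{$b$-small} if there is a constant $c$ such that $N(S,r)\le c\,r^{-b}$ for all $r\in(0,1]$. Its \emph{covering dimension} $\COV(S)$ is the infimum of such $b$. Following~\cite{KSU08}, put
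\[
\MinCOV(Y)=\inf_{U}\COV(U),\qquad \MaxMinCOV(X)=\sup_{\emptyset\ne Y\subseteq X}\MinCOV(Y),
\]
where $U$ ranges over the non-empty relatively open subsets of $Y$. A non-empty set $Y$ is \emph{$b$-thick} if no such $U$ is $b$-small.
\end{definition}

A set $Y$ with $\MinCOV(Y)>b$ is $b$-thick, and a $b$-thick set has $\MinCOV(Y)\ge b$. Therefore, with $d=\MaxMinCOV(X)$,
\begin{equation}\label{eq:threshold}
\text{$X$ has a $b$-thick subset if $b<d$, and has none if $b>d$.}
\end{equation}

We use Baire's theorem: a non-empty complete metric space is not a countable union of closed sets with empty interior. We also use the chain rule for KL-divergence, and Pinsker's inequality in the form $|\E_PZ-\E_{P'}Z|\le\sqrt{\KL(P\|P')/2}$ for $Z\in[0,1]$. The only result on bandits that we quote is the standard bound for finitely many strategies.

\begin{theorem}[Audibert and Bubeck~\cite{AB09}]\label{thm:moss}
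Given $K$ strategies with arbitrary payoff distributions on $[0,1]$ and a horizon $T$, the algorithm \textsc{moss} has regret $O(\sqrt{KT})$ in $T$ rounds, relative to the best of these strategies. The implied constant is absolute.
\end{theorem}

\xhdr{Outline of the paper.}
Section~\ref{sec:proof} contains the entire proof of Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:ext} lists some further consequences.

\section{The optimal regret on a given metric space}\label{sec:proof}

Fix $b>0$ and $\gamma=\frac{b+1}{b+2}$. We prove (a)$\Rightarrow$(b), (b)$\Rightarrow$(c) and (c)$\Rightarrow$(a) in turn.

\subsection{Lower bound from a thick subset}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $X$ has a $b$-thick subset $Y$, then for every algorithm there is an instance with Bernoulli payoffs on which $\sup_T R(T)/T^\gamma=\infty$.
\end{proposition}

Fix an algorithm. Call a function $\Delta:X\to[0,\frac14]$ \emph{admissible} if it is $1$-Lipschitz. It defines an instance with Bernoulli payoffs of mean $\frac12-\Delta$, and we write $\E_\Delta$ for expectation on this instance. We need the standard change-of-measure bound (cf.~\cite[Lemma A.1]{ACFS02}).

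\begin{lemma}\label{lem:kl}
Let $\Delta,\Delta'$ be admissible, and let $Z\in[0,1]$ be a measurable function of $x_1,\dots,x_T$. Then
\[
|\E_{\Delta'}Z-\E_\Delta Z|\le 2\sqrt{\E_\Delta\textstyle\sum_{t\le T}(\Delta'(x_t)-\Delta(x_t))^2}.
\]
\end{lemma}

\begin{proof}
Let $P,P'$ be the joint laws of the seed and the first $T$ payoffs under $\Delta,\Delta'$. For $p,q\in[\frac14,\frac12]$, the inequality $\ln u\le u-1$ bounds the KL-divergence between Bernoulli laws of means $p$ and $q$ by $\frac{(p-q)^2}{q(1-q)}\le8(p-q)^2$. The seed has the same law under $P$ and $P'$, so the chain rule gives
$\KL(P\|P')\le 8\,\E_\Delta\sum_{t\le T}(\Delta'(x_t)-\Delta(x_t))^2$.
Now apply Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\F$ be the set of admissible functions with $\inf_Y\Delta=0$. It contains $0$ and is closed under uniform limits, so it is a complete metric space in the supremum norm. The regret on $\Delta\in\F$ is $R_\Delta(T)=\E_\Delta\sum_{t\le T}\Delta(x_t)$. Lemma~\ref{lem:kl} with $Z=\frac1T\sum_{t\le T}\Delta(x_t)$ gives
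$|R_{\Delta'}(T)-R_\Delta(T)|\le(T+2T^{3/2})\,\|\Delta'-\Delta\|$ for $\Delta,\Delta'\in\F$. Hence the sets
\[
\F_C=\{\Delta\in\F:\ R_\Delta(T)\le C\,T^\gamma\text{ for all }T\},\qquad C=1,2,\dots
\]
are closed. By Baire's theorem, it suffices to show that each has empty interior in $\F$. Suppose instead that, for some $\Delta\in\F$ and $\eps\in(0,\frac18]$, the set $\F_C$ contains every member of $\F$ within distance $\eps$ of $\Delta$.

\emph{The haystack.} The set $U=\{y\in Y:\Delta(y)<\eps\}$ is non-empty and relatively open in $Y$, so it is not $b$-small. Thus $r^bN(U,4r)$ is unbounded as $r\to0$. A maximal subset of $U$ with pairwise distances at least $2r$ has at least $N(U,4r)$ points, since the balls of radius $2r$ around them cover $U$. So for any $M\ge4$ we can choose $r\in(0,\eps]$ and points $y_1,\dots,y_K\in U$ such that $K\ge Mr^{-b}\ge4$ and the balls $B_k=B(y_k,r)$ are disjoint.

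\emph{The needles.} Define admissible functions
\[
\Delta_0=\max\{\Delta-\eps,\ r\},\qquad
\Delta_k=\max\bigl\{\Delta-\eps,\ \min\{r,\,L(\cdot,y_k)\}\bigr\}\quad(1\le k\le K).
\]
For $k\ge1$ we have $\Delta_k(y_k)=0$ and $\Delta-\eps\le\Delta_k\le\Delta+\eps$, so $\Delta_k\in\F_C$. Moreover, $\Delta_k=\Delta_0\ge r$ outside $B_k$, and $|\Delta_k-\Delta_0|\le r$ inside $B_k$.

\emph{Some needle is missed.} Put $T=\lfloor K/(8r)^2\rfloor$. Since $8r\le1$, we have $T\ge K/(128r^2)$. Let $Z_k$ be the fraction of the first $T$ rounds in which $x_t\in B_k$. The balls are disjoint, so $\E_{\Delta_0}Z_k\le1/K$ for some $k$. For this $k$, Lemma~\ref{lem:kl} gives
\[
\E_{\Delta_k}Z_k\le \tfrac1K+2\sqrt{r^2T/K}\le\tfrac14+\tfrac14=\tfrac12 .
\]
Each round outside $B_k$ costs at least $r$, so $rT/2\le R_{\Delta_k}(T)\le C\,T^\gamma$. Since $1-\gamma=\frac1{b+2}$, it follows that
\[
(2C)^{b+2}\ge r^{b+2}\,T\ge r^bK/128\ge M/128 .
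\]
This is a contradiction, because $M$ was arbitrary.
\end{proof}

\subsection{A countable decomposition}

\begin{lemma}\label{lem:decomp}
If $X$ has no $b$-thick subset, then $X$ is a countable union of $b$-small sets.
\end{lemma}

\begin{proof}
Call a set \emph{good} if it is a countable union of $b$-small sets. Subsets and countable unions of good sets are good. Fix a countable base for the topology of $X$, and let $G$ be the union of its good members. Then $G$ is good and contains every good open set.

Suppose that $Y=X\setminus G$ is non-empty. Since $Y$ is not $b$-thick, some open set $V$ meets $Y$ in a non-empty $b$-small set. Then $V\subseteq G\cup(V\cap Y)$ is good. So $V\subseteq G$, which is impossible because $V$ meets $Y$. Hence $X=G$.
\end{proof}

\subsection{An optimal algorithm with fixed meshes}

Suppose that $X=\bigcup_{i\ge1}S_i$, where $N(S_i,r)\le c_i\,r^{-b}$ for all $r\in(0,1]$ and $c_i\ge1$. Put $\lambda_i=(2^ic_i)^{1/b}\ge1$.

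For $\delta\in(0,1]$, define a mesh $A(\delta)\subseteq X$ as follows. Start with one arbitrary point. For each $i$ with $\lambda_i\delta\le1$, take a smallest cover of $S_i$ by sets of diameter at most $\lambda_i\delta$, and add one point from each of these sets. Then
\begin{equation}\label{eq:mesh}
|A(\delta)|\le1+\sum_{i\ge1}c_i(\lambda_i\delta)^{-b}=1+\delta^{-b},
\qquad
L(x,A(\delta))\le\lambda_i\delta\quad\text{for all $i$ and all $x\in S_i$}.
\end{equation}
If $\lambda_i\delta>1$, the second bound holds because $X$ has diameter at most $1$.

\begin{algorithm}\label{alg:mesh}
Phase $j=0,1,2,\dots$ lasts $T=2^j$ rounds. During this phase, run a fresh copy of \textsc{moss} with horizon $T$ on the mesh $A(\delta)$, where $\delta=T^{-1/(b+2)}$.
\end{algorithm}

\begin{proposition}\label{prop:upper}
If $S_i$ contains an optimal strategy, then Algorithm~\ref{alg:mesh} has regret $R(t)\le O(\lambda_i)\,t^\gamma$ for all $t$, with an absolute implied constant.
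\end{proposition}

\begin{proof}
Consider a phase of length $T$. By~\eqref{eq:mesh} and the Lipschitz condition, the mesh has at most $2\delta^{-b}$ points, one of which has mean at least $\mu^*-\lambda_i\delta$. By Theorem~\ref{thm:moss}, the regret in this phase is at most
\[
O\bigl(\sqrt{\delta^{-b}\,T}\bigr)+\lambda_i\delta T=O(\lambda_i)\,T^\gamma .
\]
Every round contributes non-negative regret, and the first $t$ rounds lie in the phases with $2^j\le t$. Finally, $\sum_{2^j\le t}2^{j\gamma}\le4t^\gamma$, because $\gamma\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Proposition~\ref{prop:lower} gives (a)$\Rightarrow$(b), and Lemma~\ref{lem:decomp} gives (b)$\Rightarrow$(c). Every instance has an optimal strategy by compactness, so Proposition~\ref{prop:upper} gives (c)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma>\frac{d+1}{d+2}$, choose $b>d$ with $\frac{b+1}{b+2}\le\gamma$. By~\eqref{eq:threshold}, condition (b) of Theorem~\ref{thm:exact} holds, and hence so does (a). If $d>0$ and $\gamma<\frac{d+1}{d+2}$, choose $b\in(0,d)$ with $\frac{b+1}{b+2}\ge\gamma$. Now (b) fails, and hence so does (a). When $d=\infty$, we read $\frac{d+1}{d+2}$ as $1$. The first claim is then trivial, and the proof of the second is unchanged.
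\end{proof}

\begin{remark}
For Theorem~\ref{thm:main}, any finite-armed algorithm with regret $O(\sqrt{KT\log T})$ would do. We use \textsc{moss} only to avoid a logarithmic factor in Theorem~\ref{thm:exact}.
\end{remark}

\section{Extensions and examples}\label{sec:ext}

\xhdr{Packing dimension.}
By~\eqref{eq:threshold} and the equivalence of (b) and (c),
\[
\MaxMinCOV(X)=\inf\Bigl\{\,\sup_i\COV(S_i):\ X=\textstyle\bigcup_{i\ge1}S_i\Bigr\}.
\]
The right-hand side is the modified upper box dimension, also known as the packing dimension~\cite{T82}. As a geometric statement this identity is essentially known~\cite{FH96,BP96}. For example, the set $\{0\}\cup\{1/n:n\ge1\}$ has covering dimension $\frac12$. It is a countable union of points, so its max-min-covering dimension is $0$.

\xhdr{Hard instances are typical.}
The space $\F$ in Section~\ref{sec:lower} does not depend on the algorithm, and we showed that every $\F_C$ is nowhere dense. So the instances that defeat a given algorithm form a comeager subset of $\F$. In particular, any countable family of algorithms is defeated by a single instance. This argument does not use compactness of $X$.

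\xhdr{Dimension zero.}
The proofs of Proposition~\ref{prop:lower} and Lemma~\ref{lem:decomp} remain valid for $b=0$, where ``$0$-small'' means finite. Hence no uncountable compact metric space admits regret $O_\I(\sqrt t)$. Kleinberg and Slivkins~\cite{KS10} ruled out regret $O_\I(g(t))$ on such spaces for every $g\in o(\sqrt t)$.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AB09}
J.-Y. Audibert and S. Bubeck.
Minimax policies for adversarial and stochastic bandits.
In \emph{22nd Conf. on Learning Theory (COLT)}, 2009.

\bibitem{ACFS02}
P. Auer, N. Cesa-Bianchi, Y. Freund, and R. E. Schapire.
The nonstochastic multiarmed bandit problem.
\emph{SIAM J. Comput.}, 32(1):48--77, 2002.

\bibitem{BS27}
S. Banach and H. Steinhaus.
Sur le principe de la condensation de singularit\'es.
\emph{Fund. Math.}, 9:50--61, 1927.

\bibitem{BI94}
G. M. Benedek and A. Itai.
Nonuniform learnability.
\emph{J. Comput. System Sci.}, 48(2):311--323, 1994.

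\bibitem{BP96}
C. J. Bishop and Y. Peres.
Packing dimension and Cartesian products.
\emph{Trans. Amer. Math. Soc.}, 348(11):4433--4445, 1996.

\bibitem{FH96}
K. J. Falconer and J. D. Howroyd.
Projection theorems for box and packing dimensions.
\emph{Math. Proc. Cambridge Philos. Soc.}, 119:287--295, 1996.

\bibitem{K04}
R. Kleinberg.
Nearly tight bounds for the continuum-armed bandit problem.
In \emph{Advances in Neural Information Processing Systems (NIPS)}, 2004.

\bibitem{KS10}
R. Kleinberg and A. Slivkins.
Sharp dichotomies for regret minimization in metric spaces.
In \emph{21st ACM-SIAM Symp. on Discrete Algorithms (SODA)}, 2010. arXiv:0911.1174.

\bibitem{KSU08}
R. Kleinberg, A. Slivkins, and E. Upfal.
Multi-armed bandits in metric spaces.
In \emph{40th ACM Symp. on Theory of Computing (STOC)}, 2008. Full version: arXiv:0809.4882.

\bibitem{KSU19}
R. Kleinberg, A. Slivkins, and E. Upfal.
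Bandits and experts in metric spaces.
\emph{J. ACM}, 66(4), 2019. arXiv:1312.1277.

\bibitem{T82}
C. Tricot.
Two definitions of fractional dimension.
\emph{Math. Proc. Cambridge Philos. Soc.}, 91:57--74, 1982.

\end{thebibliography}
\end{small}

\end{document}
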